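# A short proof of the multiple Poisson–Dirichlet diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Ruggiero proved that Wright–Fisher diffusions with $H$ marks, ranked within each mark, converge to a multiple Poisson–Dirichlet diffusion when all mutation parameters are at least 1. They described the limit by a skew product and by a martingale problem. We give a short proof of these results. Once the mark masses are kept as coordinates, the state space is compact and the generator preserves finite-dimensional spaces of polynomials. Convergence, absence of mass loss and stationarity then hold for all positive mutation parameters.

## 1. Introduction

Fix $H\ge1$ and $\theta_1,\dots,\theta_H>0$, and put $\theta=\sum_h\theta_h$. Write $\Delta_d$ for the probability simplex in $\mathbb R^d$, $\Delta_d^\circ$ for its points with positive coordinates, and $|x|=\sum_i x_i$. Let $Z^K$ be the Wright–Fisher diffusion on $\Delta_{HK}$ with generator
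$$
B^K=\frac12\sum_{h,k=1}^H\sum_{i,j=1}^K z_{h,i}(\delta_{hk}\delta_{ij}-z_{k,j})\frac{\partial^2}{\partial z_{h,i}\partial z_{k,j}}
+\frac12\sum_{h=1}^H\sum_{i=1}^K\Big(\frac{\theta_h}K-\theta z_{h,i}\Big)\frac{\partial}{\partial z_{h,i}}. \tag{1}
$$
The index $h$ is called the mark. Let $\rho$ rank each block $z_h=(z_{h,i})_i$ in decreasing order and pad it with zeros.

**Known results.** For $H=1$, Ethier and Kurtz [EK81] proved that $\rho(Z^K)$ converges to the Poisson–Dirichlet diffusion. Costantini and Ruggiero [CR] treated general $H$, assuming that all $\theta_h\ge1$. They proved convergence, gave a skew product and a martingale problem for the limit, and showed that Strahov's multiple Poisson–Dirichlet law is stationary. They left the case $\theta_h<1$ open.

I know of no other proof of their theorem. Theirs rests on a skew product with singular clocks. It uses the theory of multiparameter time changes [EK86, §6.2], a truncation of the clocks, a second time change for uniqueness, and separate arguments for general initial laws. It then invokes the one-mark results of [EK81].

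**What is new.** The proof below uses none of these tools, and it reproves the one-mark case along the way. Convergence and uniqueness follow from the chain rule and a linear ODE, with no time change. The skew product follows from one integration by parts. Theorem 1 also removes the restriction $\theta_h\ge1$, and shows that the limit is a Feller process on a compact space. The restriction remains only in Theorem 2, whose formulas divide by the mark masses.

**What is assumed.** Besides standard stochastic calculus and weak convergence, we use two classical facts.

* A finite-dimensional Wright–Fisher diffusion with drift $\frac12(a_i-|a|z_i)$, $a_i>0$, exists with continuous paths for every initial law. The Dirichlet law $\mathrm{Dir}(a)$ is stationary for it [EK81, EK86].
* A ranked $\mathrm{Dir}(a/K,\dots,a/K)$ vector converges in law to $\mathrm{PD}(a)$ as $K\to\infty$ [K]. This is needed only for Theorem 1(c).

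**Credit.** The compact space $\Omega$ and the power sums below appear in Strahov's work on multiple partition structures [S]. Writing the generator in power sums follows [EK81, P]. Lemma 3 is the usual moment formula for polynomial processes [CKT]. The outline of §4.2 follows [EK81] (see also [E]), with polynomial test functions replacing their non-integer power sums. Skew products for Wright–Fisher diffusions go back to Warren and Yor [WY].

## 2. Statements

### State spaces

Let $\overline\nabla=\{x_1\ge x_2\ge\dots\ge0:|x|\le1\}$, and set
$$
\Omega=\{(w,z)\in\Delta_H\times\overline\nabla^{H}:\ |z_h|\le w_h\text{ for all }h\},
$$
$$
\mathbb K=\Big\{z\in\overline\nabla^H:\sum_h|z_h|=1\Big\},\qquad
\mathbb K^\circ=\{z\in\mathbb K:\ |z_h|>0\text{ for all }h\},
$$
all with the product topology.

The functions $|z_h|$ are lower semicontinuous, so $\Omega$ is compact. On $\mathbb K$ they have constant sum, so there they are continuous. The only point of $\Omega$ above $z\in\mathbb K$ has $w_h=|z_h|$ for all $h$. We therefore regard $\mathbb K$ as a subspace of $\Omega$. In particular,
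$$Y^K=\big((|Z^K_h|)_h,\ \rho(Z^K)\big)$$
is the process $\rho(Z^K)$ viewed in $\Omega$.

### Polynomials and the generator

On $\Omega$ define
$$p_{h,1}=w_h,\qquad p_{h,m}=\sum_i z_{h,i}^m\quad(m\ge2).$$
These functions are continuous, because $z_{h,i}\le1/i$. They separate points: $z_{h,1}=\lim_m p_{h,m}^{1/m}$, and one can subtract $z_{h,1}^m$ and repeat.

Let $\mathcal P$ be the algebra of formal polynomials in the $p_{h,m}$, graded by $\deg p_{h,m}=m$. By Stone–Weierstrass, its elements define a dense subset of $C(\Omega)$. Put $\lambda(n,a)=\frac12n(n-1+a)$ and $\partial_{h,m}=\partial/\partial p_{h,m}$, and define
$$
L=\sum_{h,m}b_{h,m}\partial_{h,m}+\frac12\sum_{h,m,k,l}c_{h,m;k,l}\,\partial_{h,m}\partial_{k,l},
$$
where
$$
b_{h,1}=\tfrac12(\theta_h-\theta p_{h,1}),\qquad
b_{h,m}=\tbinom m2p_{h,m-1}-\lambda(m,\theta)p_{h,m}\quad(m\ge2),
$$
$$
c_{h,m;k,l}=ml\,(\delta_{hk}\,p_{h,m+l-1}-p_{h,m}p_{k,l}).
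$$
For $H=1$ we have $\Omega=\overline\nabla$ and $p_{1,1}=1$, and $L$ is the generator of the Poisson–Dirichlet diffusion.

A measurable process $Y$ *solves the martingale problem* for an operator $G$ if, in some filtration $(\mathcal F_t)$ to which it is adapted,
$$M^F_t=F(Y(t))-F(Y(0))-\int_0^tGF(Y(r))\,dr$$
is a martingale for every test function $F$. *Uniqueness* means that the initial law determines the finite-dimensional distributions.

**Theorem 1.** *Let $\theta_1,\dots,\theta_H>0$.*

**(a)** *For every initial law on $\Omega$, the martingale problem for $(L,\mathcal P)$ has a unique solution $Y=(W,Z)$. It is a Feller process and can be taken with continuous paths. If $Y^K(0)\Rightarrow Y(0)$, then $Y^K\Rightarrow Y$ in $C([0,\infty),\Omega)$. This hypothesis holds in particular if $\rho(Z^K(0))\Rightarrow Z(0)$ in $\overline\nabla^H$ and $Z(0)\in\mathbb K$ a.s.*

**(b)** *Almost surely, $Z(t)\in\mathbb K$ for all $t>0$.*

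**(c)** *Let $\mathrm{PD}(\theta_1,\dots,\theta_H)$ be the law of $(V_h\eta_h)_h$, where $V\sim\mathrm{Dir}(\theta_1,\dots,\theta_H)$ and $\eta_h\sim\mathrm{PD}(\theta_h)$ are independent. This law is the limit of the ranked stationary Dirichlet laws of the $Z^K$, and it is the unique stationary law of $Y$.*

### The two descriptions in [CR]

*The operator $\mathbb B$.* Let $\mathcal D$ be the set of products $f=f_1\cdots f_H$ such that:

* $f_h$ is $p_{h,1}^{r_h}$, with $r_h\in\mathbb Z$, times a monomial in $p_{h,2},p_{h,3},\dots$;
* either $f_h=1$ or $\deg f_h\ge1$.

On $\mathbb K^\circ$, where $p_{h,1}=|z_h|$, this is exactly the domain in [CR, Theorem 3.7]. Their operator is
$$
\mathbb Bf=\hat Bf+\frac12\sum_h\theta_hr_h|z_h|^{-1}f .
$$
Here $\hat B$ is the expression (1) with $i,j$ running over $\mathbb N$ and the terms $\theta_h/K$ deleted.

*The skew product.* Let $A_0=B^1$, the Wright–Fisher generator on $\Delta_H$ with parameters $\theta_1,\dots,\theta_H$. We treat $K<\infty$ and $K=\infty$ together. Let $A_h$ be the one-mark generator with parameter $\theta_h$, acting on a variable $x_h$, as follows.

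* If $K<\infty$, then $A_h$ is the one-mark version of $B^K$, and $x_h\in\Delta_K$. Put $S(w,x)=(w_hx_h)_h\in\Delta_{HK}$.
* If $K=\infty$, then $A_h$ is the one-mark version of $L$, and $x_h\in\overline\nabla$. Put $S(w,x)=(w,(w_hx_h)_h)\in\Omega$. A polynomial in $x_h$ now means a polynomial in its power sums, with $p_1=1$.

Let $\mathbb A=A_0+\sum_hw_h^{-1}A_h$, for $w\in\Delta_H^\circ$. Its test functions are the products $\prod_hw_h^{n_h}g_h(x_h)$, where each $g_h$ is a monomial, each $n_h$ is a nonnegative integer, and $n_h\ge1$ unless $g_h=1$.

**Theorem 2.** *Let all $\theta_h\ge1$.*

**(a)** *If $W(0)\in\Delta_H^\circ$, then a.s. $W(t)\in\Delta^\circ_H$ for all $t\ge0$, and $Z(t)\in\mathbb K^\circ$ for all $t>0$.*

**(b)** *For $f\in\mathcal D$, both $f$ and $\mathbb Bf$ are bounded and continuous on $\mathbb K^\circ$, and*
$$|B^K(f\circ\rho)-(\mathbb Bf)\circ\rho|\le C_f/K\quad\text{on }\{z\in\Delta_{HK}:\text{all }|z_h|>0\}.$$
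*If $Z(0)\in\mathbb K^\circ$, then $Z$ is the unique solution of the martingale problem for $(\mathbb B,\mathcal D)$.*

**(c)** *Let $K\le\infty$, and let $(w,x)$ be random with $w\in\Delta_H^\circ$. Given $(w,x)$, let $W,X_1,\dots,X_H$ be independent diffusions with generators $A_0,A_1,\dots,A_H$, started at $w,x_1,\dots,x_H$. Put*
$$\tau_h(t)=\int_0^t\frac{dr}{W_h(r)},\qquad \xi_h(t)=X_h(\tau_h(t)).$$
*Then $(W,\xi)$ is the unique solution of the martingale problem for $\mathbb A$. The process $S(W,\xi)$ has the law of $Z^K$ if $K<\infty$, and of $Y$ if $K=\infty$, started at $S(w,x)$.*

Every initial state with positive mark masses has the form $S(w,x)$. If $w,x_1,\dots,x_H$ are independent, then $W,X_1,\dots,X_H$ are unconditionally independent. So Theorems 1 and 2 contain the following results of [CR]:

* the limit theorem (Theorem 3.2 and Corollary 3.5);
* the characterizations of the limit (Theorems 3.3, 3.6 and 3.7);
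* the finite skew product (Theorem 2.8);
* stationarity and its approximation (Corollary 4.2 and Theorem 4.3).

## 3. Two identities and a moment formula

**The chain rule.** On $\Delta_{HK}$ we have $p_{h,m}\circ\rho=\sum_{i\le K}z_{h,i}^m$ for every $m\ge1$. From (1),
$$
B^Kz_{h,i}^m=\frac m2\Big(m-1+\frac{\theta_h}K\Big)z_{h,i}^{m-1}-\lambda(m,\theta)z_{h,i}^m .
$$
The sum over $i$ is $b_{h,1}$ if $m=1$, and $b_{h,m}+\frac{m\theta_h}{2K}p_{h,m-1}$ if $m\ge2$. Also
$$
\sum_{i,j}z_{h,i}(\delta_{hk}\delta_{ij}-z_{k,j})\,mz_{h,i}^{m-1}\,lz_{k,j}^{l-1}=c_{h,m;k,l}.
$$
The chain rule therefore gives
$$
B^K(F\circ\rho)=\Big(LF+\frac1KRF\Big)\circ\rho,\qquad
R=\frac12\sum_h\theta_h\sum_{m\ge2}m\,p_{h,m-1}\partial_{h,m}. \tag{2}
$$
This holds for $F\in\mathcal P$. It also holds for $F\in\mathcal D$ wherever all masses are positive.

**Homogeneity.** Let $N=\sum m\,p_{h,m}\partial_{h,m}$, which multiplies a monomial by its degree. We have
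$$N^2=\sum ml\,p_{h,m}p_{k,l}\partial_{h,m}\partial_{k,l}+\sum m^2p_{h,m}\partial_{h,m}.$$
So the degree-preserving terms of $L$ add up to $-\frac12N(N-1+\theta)$. For $G=L$ and a monomial $f$ of degree $n$, negative exponents allowed, this says
$$
Gf=\sum_hD_hf-\lambda(n,\theta)f, \tag{3}
$$
where
$$
D_h=\frac{\theta_h}2\partial_{h,1}+\sum_{m\ge2}\binom m2p_{h,m-1}\partial_{h,m}+\frac12\sum_{m,l}ml\,p_{h,m+l-1}\partial_{h,m}\partial_{h,l}.
$$
By Euler's identity, (3) also holds for $G=B^K$ and monomials in the $z_{h,i}$, with
$$D_h=\frac12\sum_i\Big(z_{h,i}\frac{\partial^2}{\partial z_{h,i}^2}+\frac{\theta_h}K\frac{\partial}{\partial z_{h,i}}\Big).$$
In both cases $D_h$ involves only $\theta_h$ and the variables of mark $h$. It lowers the degree in those variables by one.

In particular, $G$ preserves the finite-dimensional space $\mathcal P_n$ of polynomials of degree at most $n$. So $e^{tG}$ is defined on polynomials as a matrix exponential.

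**Lemma 3.** *Let $G$ be $L$ or $B^K$, with polynomial test functions. Every solution $Y$ of the martingale problem satisfies*
$$
\mathbb E[F(Y(s+t))\mid\mathcal F_s]=(e^{tG}F)(Y(s)). \tag{4}
$$
*Consequently uniqueness holds.*

*Proof.* Fix an event $A\in\mathcal F_s$. The linear functionals $\ell_t(F)=\mathbb E[1_AF(Y(s+t))]$ on $\mathcal P_n$ satisfy $\ell_t=\ell_0+\int_0^t\ell_rG\,dr$. Hence $\ell_t=\ell_0e^{tG}$, which is (4).

Iterating (4) expresses $\mathbb E\prod_jF_j(Y(t_j))$ in terms of the initial law. Since polynomials are dense in the continuous functions, these expectations determine the finite-dimensional distributions. ∎

## 4. Proof of Theorem 1

For a continuous solution for $L$ or $L+R/K$, applying the martingale problem to $F$ and $F^2$ gives, as usual,
$$
\langle M^F\rangle_t=\int_0^t\Gamma(F)(Y(r))\,dr,\qquad
\Gamma(F)=\sum c_{h,m;k,l}\,\partial_{h,m}F\,\partial_{k,l}F. \tag{5}
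$$

### 4.1. Convergence: part (a)

By (2), $Y^K$ solves the martingale problem for $L+R/K$. For fixed $F\in\mathcal P$, the functions $LF$, $RF$ and $\Gamma(F)$ are bounded on $\Omega$. The Burkholder–Davis–Gundy inequality then gives
$$\mathbb E|F(Y^K(t))-F(Y^K(s))|^4\le C_F|t-s|^2\qquad(|t-s|\le1),$$
uniformly in $K$. By Kolmogorov's criterion, each sequence $(p_{h,m}(Y^K))_K$ is tight. The $p_{h,m}$ embed $\Omega$ as a compact subset of a countable product of intervals. Hence $(Y^K)$ is tight in $C([0,\infty),\Omega)$.

Let $s<t$, and let $\Psi$ be a bounded continuous function of the path up to time $s$. Then
$$
\mathbb E\Big[\Psi(Y^K)\Big(F(Y^K(t))-F(Y^K(s))-\int_s^tLF(Y^K(r))\,dr\Big)\Big]=O(1/K).
$$
The expression inside the expectation is a bounded continuous function of the path. So every limit point solves the martingale problem for $L$. If $Y^K(0)$ converges in law, Lemma 3 shows that there is only one limit point.

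Every initial law can be reached in this way. Given a random $(w,z)\in\Omega$, take
$$Z^K_{h,i}(0)=z_{h,i}+\frac1K\Big(w_h-\sum_{j\le K}z_{h,j}\Big),\qquad i\le K.$$
Block $h$ is ranked and has mass $w_h$, and $Y^K(0)\to(w,z)$. This proves existence. The Markov and Feller properties follow from (4) and the density of polynomials.

Finally, suppose that $\rho(Z^K(0))\Rightarrow Z(0)\in\mathbb K$. Since $\Omega$ is compact and has only one point above each $z\in\mathbb K$, it follows that $Y^K(0)\Rightarrow((|Z_h(0)|)_h,Z(0))$. ∎

### 4.2. No mass is lost: part (b)

Let $d=1-\sum_{h,i}z_{h,i}\ge0$ be the missing mass. For a polynomial $g(u)=\sum_{m\ge1}a_mu^m$, put $[g]=\sum_{h,m}a_mp_{h,m}\in\mathcal P$. On $\Omega$,
$$[g]=\sum_{h,i}g(z_{h,i})+g'(0)\,d .$$
The formulas for $b$ and $c$ give
$$
2L[g]=\theta g'(0)+[u(1-u)g''-\theta ug'],\qquad \Gamma([g])=[u(g')^2]-[ug']^2 .
$$
Take $g_n(u)=\int_0^u(1-v)^n\,dv$, and put $U_n=[g_n]$ and $Q_n=[u(1-u)^n]$. Then
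$$
2LU_n=\theta-(n+\theta)Q_n,\qquad \Gamma(U_n)=Q_{2n}-Q_n^2\le Q_n,\qquad d\le Q_n. \tag{6}
$$
On $[0,1]$ we have $0\le g_n(u)\le\min(u,\frac1{n+1})$. Hence $0\le U_n\le1$, and $U_n\to d$ pointwise by dominated convergence.

Since $\mathbb EM_T^{U_n}=0$, the first identity in (6) gives
$$
\mathbb E\int_0^TQ_n(Y(r))\,dr\le\frac{\theta T+2}{n+\theta}.
$$
This bound has two consequences.

1. Since $d\le Q_n$, almost surely $d(Y(s))=0$ for almost every $s$.
2. By (5), (6) and Doob's inequality, $\mathbb E\sup_{t\le T}|M_t^{U_n}|^2=O(1/n)$. So along $n=j^2$, almost surely $M^{U_n}\to0$ locally uniformly.

Because $LU_n\le\theta/2$,
$$U_n(Y(t))\le U_n(Y(s))+\tfrac\theta2(t-s)+M^{U_n}_t-M^{U_n}_s\qquad(s\le t).$$
Letting $n=j^2\to\infty$, we obtain, almost surely and for all $s\le t$ at once,
$$d(Y(t))\le d(Y(s))+\tfrac\theta2(t-s).$$
For $t>0$, let $s\uparrow t$ through times with $d(Y(s))=0$. This gives $d(Y(t))=0$. ∎

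### 4.3. Stationarity: part (c)

Start $Z^K$ from its stationary Dirichlet law, represented by normalized independent gamma variables. In each block, the sum of the gamma variables is independent of their proportions. So $Z^K(0)$ has the law of $(V_h\eta_h^K)_h$, where $V\sim\mathrm{Dir}(\theta_1,\dots,\theta_H)$ and $\eta_h^K\sim\mathrm{Dir}(\theta_h/K,\dots,\theta_h/K)$ are independent.

Kingman's limit gives $Y^K(0)\Rightarrow(V,(V_h\eta_h)_h)$. By (a), the process $Y$ with this initial law is a limit of stationary processes, so it is stationary.

If $\mu$ is any stationary law and $F$ is a monomial of degree $n\ge1$, then $\int LF\,d\mu=0$. By (3),
$$\lambda(n,\theta)\int F\,d\mu=\sum_h\int D_hF\,d\mu.$$
Since $\lambda(n,\theta)>0$, induction on $n$ determines all moments of $\mu$, and hence $\mu$. ∎

## 5. Proof of Theorem 2

### 5.1. Positive masses: part (a)

On polynomials in $w$, the operator $L$ equals $A_0$. So $W$ is the Wright–Fisher diffusion with generator $A_0$. Condition on $W(0)$. Since $\theta_h\ge1$,
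$$A_0(-\log w_h)=\frac{1-\theta_h}{2w_h}+\frac{\theta-1}2\le\frac\theta2 .$$
Let $\sigma$ be the time at which $W_h$ first hits $\varepsilon\in(0,W_h(0))$. Itô's formula up to $\sigma\wedge T$ gives
$$\mathbb P(\sigma\le T)\log(1/\varepsilon)\le-\log W_h(0)+\theta T/2.$$
Letting $\varepsilon\to0$ shows that $W_h$ never vanishes. The claim about $Z$ now follows from Theorem 1(b). ∎

### 5.2. The operator $\mathbb B$: part (b)

Repeat the chain rule computation of §3 for $\hat B$ on $\mathbb K^\circ$. All series converge absolutely, since $\sum z_{h,i}=1$. Deleting the terms $\theta_h/K$ removes $R$ and the constant $\theta_h/2$ in $b_{h,1}$. Thus
$$\hat Bf=Lf-\frac12\sum_h\theta_h\partial_{h,1}f\qquad(f\in\mathcal D).$$
Since $\partial_{h,1}f=r_hf/|z_h|$, we conclude that $\mathbb Bf=Lf$ on $\mathbb K^\circ$.

Let $f\in\mathcal D$. The operator $D_h$, and the mark-$h$ part of $R$, kill $f$ if $f_h=1$. Otherwise they lower $\deg f_h\ge1$ by one. So $f$, $Lf$ and $Rf$ are linear combinations of monomials with nonnegative degree in each mark, in which only the $p_{h,1}$ can have negative exponents.

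Since $p_{h,m}\le w_h^m$, such monomials are bounded by 1 on $\{(w,z)\in\Omega:w\in\Delta_H^\circ\}$. They are also continuous there. Together with (2), this proves the first assertion, with $C_f=\sup|Rf|$.

The $p_{h,m}(Y)$ are continuous semimartingales with drifts $b$ and, by (5), covariation rates $c$. By part (a), they stay in the region where $f$ is smooth. Itô's formula shows that $M^f$ is a local martingale. It is bounded on bounded time intervals, so it is a martingale. Thus $Z$ solves the problem for $(\mathbb B,\mathcal D)$.

Conversely, $\mathcal D$ contains every monomial of $\mathcal P$. So any solution for $(\mathbb B,\mathcal D)$ is a solution for $(L,\mathcal P)$, and Lemma 3 gives uniqueness. ∎

### 5.3. The skew product: part (c)

The clocks $\tau_h$ are finite by §5.1. Write $w^n=\prod_hw_h^{n_h}$.

*Step 1: $(W,\xi)$ solves the martingale problem for $\mathbb A$.* By conditioning, we may assume that $(w,x)$ is deterministic. Let $(\mathcal F_t)$ be the filtration of $(W,\xi)$, and fix $s\ge0$. For a polynomial $g(x)$ and $t\ge s$, put
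$$
T_tg=\Big(\prod_he^{(\tau_h(t)-\tau_h(s))A_h}\,g\Big)(\xi(s)).
$$
Given the whole path of $W$, the clocks are deterministic and the $X_h$ are still independent diffusions. So (4), applied to each $X_h$, gives
$$
T_tg=\mathbb E[g(\xi(t))\mid\mathcal F_s\vee\sigma(W)]. \tag{7}
$$
In particular $|T_tg|\le\|g\|_\infty$. By its definition, $T_tg$ is continuously differentiable in $t$, with derivative $\sum_hW_h(t)^{-1}T_tA_hg$. It is also adapted to
$$\mathcal G_t=\sigma(W(r):r\le t)\vee\sigma(X_1,\dots,X_H)\supset\mathcal F_t.$$

Let $\phi(w)g(x)$ be a test function for $\mathbb A$, with $\phi=w^n$. By independence, the martingale $M^\phi$ associated with $W$ and $A_0$ is a $(\mathcal G_t)$-martingale. Integration by parts gives
$$
\begin{aligned}
&\phi(W(t))\,T_tg-\phi(W(s))\,g(\xi(s))\\
&\qquad=\int_s^t\Big(A_0\phi(W(r))\,T_rg+\sum_h\frac{\phi(W(r))}{W_h(r)}\,T_rA_hg\Big)dr+\int_s^tT_rg\,dM_r^\phi .
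\end{aligned}
$$
All integrands are bounded, because for each $h$ either $n_h\ge1$ or $A_hg=0$.

Now take conditional expectations given $\mathcal F_s$. The stochastic integral contributes zero. By (7), we may replace $T_tg$, $T_rg$ and $T_rA_hg$ by $g(\xi(t))$, $g(\xi(r))$ and $A_hg(\xi(r))$. The result is the martingale property for the test function $\phi g$.

*Step 2: $S$ carries $\mathbb A$ to the original generator.* Let $G=B^K$ if $K<\infty$, and $G=L$ if $K=\infty$. Let $f$ be a monomial with nonnegative exponents and degree $n_h$ in mark $h$. By homogeneity, $f\circ S=w^nf(x)$, and this is a test function for $\mathbb A$.

Both $A_0$ and $A_h$ are special cases of (3), with one type per mark and with one mark respectively. Hence
$$
A_0w^n=\Big(\sum_h\frac{\lambda(n_h,\theta_h)}{w_h}-\lambda(|n|,\theta)\Big)w^n,\qquad
A_hf=D_hf-\lambda(n_h,\theta_h)f .
$$
In $\mathbb A(f\circ S)$ the terms $\lambda(n_h,\theta_h)/w_h$ cancel, leaving
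$$
\mathbb A(f\circ S)=\sum_h\frac{w^n}{w_h}\,D_hf(x)-\lambda(|n|,\theta)\,w^nf(x)=(Gf)\circ S .
$$
The last equality is (3), since $D_h$ lowers the degree in mark $h$ by one.

So $S$ maps every solution for $\mathbb A$ to a solution for $G$. By Lemma 3, the image has the law of $Z^K$ or of $Y$, respectively. Step 1 shows that this applies to $(W,\xi)$. Finally, $S$ has a continuous inverse where the masses are positive, given by $x_h=z_h/w_h$. Uniqueness for $\mathbb A$ follows. ∎
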